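\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}

\title{A short proof of asymptotic normality of the maximum smoothed
likelihood estimator for interval censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Groeneboom's theorem that the maximum smoothed
likelihood estimator (MSLE) for interval censoring, case 2, with separated
observation times, is asymptotically normal at rate $n^{-2/5}$. An elementary
comparison principle traps the MSLE between two functions, both close to one
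average of independent variables. No duality theory or implicit function
theorem is needed, and no nonlinear equation is solved. The rate and variance
are those of the original theorem, and no hypothesis is added. The published
formula for the bias is incorrect, as we show by an example; we prove the
theorem with the correct bias.
\end{abstract}

\section{Introduction}
For current status data, it was proved in \cite{GJW} that smoothing the
observations before maximizing the likelihood improves the pointwise rate from
$n^{-1/3}$ to $n^{-2/5}$ and makes the limit normal. Groeneboom
\cite[Theorem~4.1]{G14} obtained the corresponding result for interval
censoring, case 2, with separated observation times; see also the account in
\cite{G13}. The only proof known to us is the one in \cite{G14}, which rests on
a detailed study of the solution of a nonlinear integral equation. We show here
that this study can be dispensed with.

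One part of the statement has to change. The centering constant printed in
\cite{G14} is wrong in general (Proposition~\ref{prop:example}).
Theorem~\ref{th:main} below is Theorem~4.1 of \cite{G14} with this constant
corrected.

The model is as follows. The variables $X_1,\dots,X_n$ are i.i.d.\ with
distribution function $F_0$. The pairs $(T_i,U_i)$, with $0<T_i<U_i<M$, are
i.i.d.\ and independent of the $X_i$, with density $g$ and marginal densities
$g_1,g_2$. The data consist of these pairs and the indicators
\[
\Delta_{i1}=1_{\{X_i\le T_i\}},\qquad
\Delta_{i2}=1_{\{T_i<X_i\le U_i\}},\qquad
\Delta_{i3}=1_{\{X_i>U_i\}}.
\]
We extend $g$ to the square by $g(u,t)=g(t,u)$, so that
$g_1(t)=\int_t^Mg(t,u)\,du$ and $g_2(t)=\int_0^tg(t,u)\,du$. The law of the
data is described by the triple $\bh_0=(h_{01},h_{02},h_0)$, where
\[
h_{01}=F_0g_1,\qquad h_{02}=(1-F_0)g_2,\qquad
h_0(t,u)=|F_0(t)-F_0(u)|\,g(t,u).
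\]

To estimate $\bh_0$, take a kernel $K$ and a bandwidth $b=b_n$, and use the
boundary correction of \cite{G14}. That is, put
\[
k_t(x)=
\begin{cases}
b^{-1}K\bigl(\frac{t-x}b\bigr), & b\le t\le M-b,\\[3pt]
\bigl\{\alpha_0(\frac tb)+\alpha_1(\frac tb)\frac{t-x}b\bigr\}\,
b^{-1}K\bigl(\frac{t-x}b\bigr), & 0\le t<b,\\[3pt]
k_{M-t}(M-x), & M-b<t\le M,
\end{cases}
\]
where, for $s\in[0,1]$, the coefficients solve
\begin{equation}\label{eq:alpha}
\int_{-1}^s\{\alpha_0(s)+\alpha_1(s)y\}K(y)\,dy=1,\qquad
\int_{-1}^sy\{\alpha_0(s)+\alpha_1(s)y\}K(y)\,dy=0.
\end{equation}
Let $\bar\bh_n=(\bar h_{n1},\bar h_{n2},\bar h_n)$ be given by
\begin{gather*}
\bar h_{n1}(t)=\frac1n\sum_{i=1}^n\Delta_{i1}k_t(T_i),\qquad
\bar h_{n2}(t)=\frac1n\sum_{i=1}^n\Delta_{i3}k_t(U_i),\\
\bar h_n(t,u)=\frac1n\sum_{i=1}^n\Delta_{i2}
\{k_t(T_i)k_u(U_i)+k_t(U_i)k_u(T_i)\}.
\end{gather*}
The last product only makes $\bar h_n$ symmetric: under the conditions below it
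vanishes for $t<u$ when $n$ is large. Boundary kernels take negative values, so
one passes to the triple of positive parts,
$\tilde\bh_n=(\tilde h_{n1},\tilde h_{n2},\tilde h_n)$. An MSLE $\hat F_n$ is a
maximizer of
\begin{equation}\label{eq:ell}
\ell(F)=\int\tilde h_{n1}\log F+\int\tilde h_{n2}\log(1-F)
+\iint_{t<u}\tilde h_n(t,u)\log\{F(u)-F(t)\}\,dt\,du
\end{equation}
over the class $\mathcal F$ of nondecreasing functions $[0,M]\to[0,1]$, with
$0\log0=0$. Each such function agrees almost everywhere with a distribution
function, so a maximizer over (sub)distribution functions also maximizes over
$\mathcal F$. Rescaling $\tilde\bh_n$ to total mass one, as in \cite{G14}, does
not change the maximizers. The integrands are nonpositive, so a maximizer exists
by Helly's theorem and Fatou's lemma. Our results apply to any of them.

\subsection{Earlier work and the present approach}
In the current status model, the score equation is solved by a ratio of kernel
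estimates. The proof in \cite{GJW} shows that this ratio is eventually
increasing on interior intervals and agrees there with the MSLE. In case 2 the
score equation has no explicit solution, and the same plan becomes much longer.
In \cite{G14}, a solution is constructed by the implicit function theorem in
Banach spaces. It is then shown to be differentiable, increasing and
$[0,1]$-valued, identified with the MSLE through Fenchel duality conditions,
approximated by the solution of a linear equation, and finally compared with a
``toy estimator.''

We use inequalities instead. A nondecreasing function with negative score lies
above the MSLE, and one with positive score lies below it. Such functions are
obtained by slightly shifting the right-hand side of the \emph{linear} equation.
They need not be smooth or take their values in $[0,1]$, and no preliminary
information on the MSLE is required, not even consistency or continuity.

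The score and its linearization are taken from \cite{G14}, as is the insight
that the diagonal part of the linear equation determines the variance. A maximum
principle for that linear equation appears in \cite{GG96}; see also
\cite[Section~2]{G13}. Testing an optimizer against its minimum with another
function is a standard device for variational inequalities \cite{KS} and for
optimization on lattices \cite{Topkis}. Our contribution is to apply this device
to the constrained likelihood \eqref{eq:ell}. No result of these works is used
in the proof.

\subsection{Conditions and notation}
\begin{condition}\label{cond:model}
\textup{(i)} $F_0$ is continuous on $[0,M]$ and twice differentiable on $(0,M)$,
where $f_0=F_0'$ is bounded away from zero and $f_0'$ is bounded.

\textup{(ii)} $g$ has a bounded total second derivative on $\{0<t<u<M\}$, and
there is an $\varepsilon>0$ such that $g(t,u)=0$ for $|t-u|<\varepsilon$.

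\textup{(iii)} The continuous versions of $g_1,g_2$ satisfy $g_1+g_2>0$ on
$[0,M]$.
\end{condition}

\begin{condition}\label{cond:kernel}
$K$ is a symmetric, continuously differentiable probability density with support
$[-1,1]$, and $b_n\asymp n^{-1/5}$.
\end{condition}

These conditions are contained in the assumptions of \cite[Theorem~4.1]{G14},
and are in force throughout. Since $g$ vanishes near the diagonal,
differentiation under the integral sign shows that $g_1,g_2$ have bounded second
derivatives. Hence so do the components of $\bh_0$, in the interior of their
domains. All these functions extend to the boundary with Lipschitz first
derivatives.

We write $\|\cdot\|$ for the supremum norm (for a triple, the largest of the
three), and $\|\cdot\|_1$ for the norm of $L_1[0,M]$. The positive constants
$c,C$, and those implied by $O(\cdot)$, depend only on $F_0$, $g$ and $K$. We
take $n$ so large that $4b<\varepsilon$. Then $\bar h_n(t,u)=0$ for
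$|t-u|<\varepsilon/2$, and $\ell(\hat F_n)\ge\ell(F_0)>-\infty$.

Section~\ref{sec:comparison} contains the comparison principle. In
Section~\ref{sec:normality} we state the limit theorem, reduce it to four
lemmas, and discuss the bias. The remaining proofs are in the Appendix.

\section{A comparison principle for the MSLE}\label{sec:comparison}
Let $\mathcal H$ be the space of triples $\bh=(h_1,h_2,h)$ of bounded measurable
functions, with $h$ symmetric and $h(t,u)=0$ for $|t-u|<\varepsilon/2$. For
$\bh\in\mathcal H$ and a bounded measurable $F:[0,M]\to\mathbb R$ such that
\begin{equation}\label{eq:gap}
\inf\{F(u)-F(t):u-t\ge\varepsilon/2\}>0,
\end{equation}
define the score
\begin{equation}\label{eq:Phi}
\Phi(\bh,F)(t)=h_1(t)\{1-F(t)\}-h_2(t)F(t)
+F(t)\{1-F(t)\}\int_0^M\frac{h(t,u)}{F(t)-F(u)}\,du.
\end{equation}
Here and below, a quotient is zero where its numerator is. Thus
$\Phi(\tilde\bh_n,F)$ is $F(1-F)$ times the gradient of $\ell$. The score is
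linear in $\bh$, and $\Phi(\bh_0,F_0)=0$, because
\begin{equation}\label{eq:marginal}
\int_0^M\frac{h_0(t,u)}{F_0(t)-F_0(u)}\,du=g_2(t)-g_1(t).
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $G:[0,M]\to\mathbb R$ be continuous and nondecreasing, and satisfy
\eqref{eq:gap}. If $\Phi(\tilde\bh_n,G)<0$ on $[0,M]$, then $\hat F_n\le G$ on
$(0,M)$. If $\Phi(\tilde\bh_n,G)>0$ on $[0,M]$, then $\hat F_n\ge G$ on $(0,M)$.
\end{lemma}

\begin{proof}
Suppose the score is negative. If $G(0)\le0$, all three terms of \eqref{eq:Phi}
would contribute nonnegatively at $t=0$. Hence $G\ge G(0)>0$, and
$H=\hat F_n\wedge G$ belongs to $\mathcal F$. Put $D=\hat F_n-H\ge0$.

For $y>0$, the function $s\mapsto\log s-s/y$ increases up to $y$ and decreases
afterwards. Therefore
\begin{equation}\label{eq:log}
\log x\le\log z+\frac{x-z}y
\qquad\text{if $x\ge0$ and $z$ lies between $x$ and $y$.}
\end{equation}
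Each of $H(t)$, $1-H(t)$ and $H(u)-H(t)$ lies between the corresponding
quantities for $\hat F_n$ and $G$. For the increment, note that if two numbers
both grow by at least (at most) $\delta$, then so does their minimum. Apply
\eqref{eq:log} to the first two logarithms in \eqref{eq:ell} on the set
$\{D>0\}$, where $0<G<\hat F_n\le1$, and to the third wherever $\tilde h_n>0$.
We get $\ell(\hat F_n)\le\ell(H)+Q$, where, by the symmetry of $\tilde h_n$,
\begin{align*}
Q&=\int_{\{D>0\}}\Bigl(\frac{\tilde h_{n1}}G-\frac{\tilde h_{n2}}{1-G}\Bigr)D
+\iint_{t<u}\tilde h_n(t,u)\frac{D(u)-D(t)}{G(u)-G(t)}\,dt\,du\\
&=\int_{\{D>0\}}\frac{\Phi(\tilde\bh_n,G)}{G(1-G)}\,D.
\end{align*}
The integrands are bounded, since $D\le1-G$ on $\{D>0\}$. As $\ell(\hat F_n)$ is
finite and maximal, $Q\ge0$, which forces $D=0$ almost everywhere. But if
$\hat F_n(t)>G(t)$ for some $t<M$, then $D>0$ on an interval to the right of
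$t$. This proves the first assertion.

For the second, replace each $F$ by $1-F(M-\cdot)$, reflect the three estimates
in the same way in their arguments, and interchange $\tilde h_{n1}$ and
$\tilde h_{n2}$. This preserves $\ell$, reverses the order of functions and
changes the sign of $\Phi$.
\end{proof}

\section{Asymptotic distribution}\label{sec:normality}
\subsection{Main result and steps of the proof}
Put
\begin{gather*}
w=(1-F_0)g_1+F_0g_2,\qquad d_{F_0}=\frac{F_0(1-F_0)}w,\qquad
q(t,u)=\frac{g(t,u)}{|F_0(t)-F_0(u)|},\\
\sigma_1(t)=1+d_{F_0}(t)\int_0^Mq(t,u)\,du,\qquad
A\phi(t)=\frac{d_{F_0}(t)}{\sigma_1(t)}\int_0^Mq(t,u)\phi(u)\,du.
\end{gather*}
Condition~\ref{cond:model} and $g_2(0)=g_1(M)=0$ give $w>0$ on $[0,M]$. So $w$,
$d_{F_0}$, $q$ and $\sigma_1$ are bounded Lipschitz functions. The operator $A$
has a nonnegative kernel and $A1=1-1/\sigma_1$. Its norm on the bounded
measurable functions therefore satisfies
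\begin{equation}\label{eq:contraction}
\|A\|=1-1/\|\sigma_1\|<1.
\end{equation}

\begin{theorem}\label{th:main}
Under Conditions \ref{cond:model} and \ref{cond:kernel}, for every $v\in(0,M)$,
\[
\sqrt{nb_n}\,\bigl\{\hat F_n(v)-F_0(v)-\beta(v)b_n^2\bigr\}
\stackrel{\mathcal D}{\longrightarrow}N\bigl(0,\sigma(v)^2\bigr),\qquad
\sigma(v)^2=\frac{d_{F_0}(v)}{\sigma_1(v)}\int K(y)^2\,dy.
\]
Here $\beta=\sum_{j\ge0}A^j\beta_*$ is the unique bounded solution of
$\beta=\beta_*+A\beta$ on $(0,M)$, where, with $\mu_2=\int y^2K(y)\,dy$,
\begin{equation}\label{eq:betastar}
\begin{split}
\beta_*(v)=\frac{\mu_2}{2\sigma_1(v)}\biggl[&
\frac{\{1-F_0(v)\}h_{01}''(v)-F_0(v)h_{02}''(v)}{w(v)}\\
&+d_{F_0}(v)\int_0^M
\frac{\partial_1^2h_0(v,u)+\partial_2^2h_0(v,u)}{F_0(v)-F_0(u)}\,du\biggr].
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:bias}
Let $\beta_1$ be the function \eqref{eq:betastar} with the term
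$\partial_2^2h_0$ deleted. The bias printed in \cite{G14} is
$\beta_1+A\beta_1$. We return to the difference in Section~\ref{sec:bias}.
\end{remark}

Define
\[
a=w\sigma_1,\qquad L\phi=a\,(\phi-A\phi),\qquad R_n=\Phi(\bar\bh_n,F_0).
\]
We shall show that $\hat F_n-F_0$ is close to $L^{-1}R_n$, which is an average
of i.i.d.\ terms. The first lemma inverts $L$ and identifies $-L$ as the
derivative of the score.

\begin{lemma}\label{lem:linear}
\textup{(i)} On the bounded measurable functions, $L$ has the bounded inverse
$L^{-1}r=\sum_{j\ge0}A^j(r/a)$, and
\begin{align}
\|L^{-1}r-r/a\|&\le C\|r\|_1,\label{eq:diagonal}\\
|L^{-1}r(t)-L^{-1}r(s)|&\le C\bigl\{|r(t)-r(s)|+\|r\|\,|t-s|\bigr\}.
\label{eq:modulus}
\end{align}
\textup{(ii)} For $\bh\in\mathcal H$ and $\|\phi\|\le c$, the function
$F_0+\phi$ satisfies \eqref{eq:gap}, and
\[
\|\Phi(\bh,F_0+\phi)-\Phi(\bh,F_0)+L\phi\|
\le C\|\phi\|\bigl(\|\phi\|+\|\bh-\bh_0\|\bigr).
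\]
\end{lemma}

Because the remainder in (ii) is quadratic, it suffices to estimate $\bh_0$ to
within $o(b)$. Put
\[
\eta=\eta_n=(nb^4)^{-1/2}\log n,\qquad\text{so that}\qquad
\eta\to0,\quad b=o(\eta),\quad \eta b^2=n^{-1/2}\log n.
\]

\begin{lemma}\label{lem:kernel}
Let $p$ be a component of $\bh_0$, and $e$ the corresponding component of
$\bar\bh_n-\bh_0$.

\textup{(i)} $b^{-2}\E e$ is uniformly bounded, and converges to
$\frac12\mu_2\sum_j\partial_j^2p$ at each interior point.

\textup{(ii)} With probability tending to one, for all $z,z'$ in the domain of
$p$,
\[
|e(z)|\le\eta b,\qquad |e(z)-e(z')|\le\eta|z-z'|+n^{-1}.
\]
\end{lemma}

The main step is to apply Lemma~\ref{lem:comparison} to the running maxima of
$F_0+L^{-1}(R_n\pm\lambda\tau_n)$, where $\lambda$ is a constant and
\[
\tau_n(t)=\eta b^2+\eta\,\bigl(2b-\min\{t,M-t\}\bigr)_+.
\]
The second term of $\tau_n$ absorbs the effect of taking positive parts near the
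endpoints. It vanishes on $[2b,M-2b]$.

\begin{lemma}\label{lem:sandwich}
With probability tending to one,
\[
|\hat F_n(t)-F_0(t)-L^{-1}R_n(t)|\le C\tau_n(t)\qquad\text{for all }t\in(0,M).
\]
\end{lemma}

What is left is the classical central limit theorem.

\begin{lemma}\label{lem:clt}
For $v\in(0,M)$, we have $\sqrt{nb}\,\{L^{-1}R_n(v)-\beta(v)b^2\}
\stackrel{\mathcal D}{\longrightarrow}N(0,\sigma(v)^2)$.
\end{lemma}

For fixed $v\in(0,M)$ and large $n$, we have
$\sqrt{nb}\,\tau_n(v)=\sqrt b\,\log n\to0$. Hence Lemmas~\ref{lem:sandwich}
and~\ref{lem:clt} prove Theorem~\ref{th:main}.

\subsection{The asymptotic bias}\label{sec:bias}
The two formulas in Remark~\ref{rem:bias} differ for two reasons. First,
$\bar h_n$ is smoothed in both coordinates, so both second derivatives enter its
bias. Integrating out one coordinate reduces the variance but does not remove
the bias in that direction. This term is missing from the proof of Lemma~4.6 in
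\cite{G14}. Second, Lemma~4.7 there applies the off-diagonal operator $A$ once.
However, $A$ does not depend on $n$, so all its powers contribute at order
$b^2$. The following example shows that these differences do not cancel.

\begin{proposition}\label{prop:example}
Let $M=1$, $F_0(t)=t$ and $g(t,u)=\gamma(|t-u|)$, where
$\gamma(s)=c_0(s-\frac14)_+^3$ and $c_0$ is the normalizing constant. The
hypotheses of \cite[Theorem~4.1]{G14} hold, but $\beta\ne\beta_1+A\beta_1$ at
every point of some open subinterval of $(0,1)$.
\end{proposition}

Since $\sqrt{nb}\,b^2\asymp1$, at most one centering constant can give a
centered normal limit. So the statement with the printed bias fails on this
interval.

\section{Concluding remarks and open problems}
The proof gives somewhat more than Theorem~\ref{th:main}.
Lemma~\ref{lem:sandwich} is a linear representation of the MSLE with remainder
$O_p(n^{-1/2}\log n)$, uniformly on $[2b_n,M-2b_n]$. We have not assumed
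$F_0(M)=1$. Moreover, every step remains valid for $b_n\asymp n^{-\kappa}$ with
$1/5<\kappa<1/4$, and for these bandwidths the bias is negligible.

The separation of the observation times is essential to our argument. Without
it, $q$ can have a nonintegrable singularity on the diagonal, and
\eqref{eq:contraction} is lost. We do not know the limit behavior of the MSLE in
that case. The corresponding problem for the unsmoothed estimator is discussed
in \cite{G25}.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
(i) The function $a$ is Lipschitz and bounded away from zero, and the series
converges geometrically by \eqref{eq:contraction}. The kernel of $A$ is bounded
and Lipschitz. Hence $\|A\psi\|\le C\|\psi\|_1$, and $A\psi$ has Lipschitz
constant at most $C\|\psi\|$. Now \eqref{eq:diagonal} and \eqref{eq:modulus}
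follow, respectively, from the two identities
\[
L^{-1}r-r/a=(I-A)^{-1}A(r/a)=AL^{-1}r.
\]

(ii) For small $c$, the denominators in \eqref{eq:Phi} stay away from zero on
$\{|t-u|\ge\varepsilon/2\}$, uniformly over $\|F-F_0\|\le c$. The coefficients
of $h_1,h_2,h$ then have bounded first and second derivatives with respect to
$(F(t),F(u))$. So replacing $F_0$ by $F_0+\phi$ changes $\Phi(\bh-\bh_0,F_0)$ by
$O(\|\phi\|\,\|\bh-\bh_0\|)$. By Taylor's formula and \eqref{eq:marginal}, it
changes $\Phi(\bh_0,F_0)$ by
\[
\bigl[-h_{01}-h_{02}+(1-2F_0)(g_2-g_1)\bigr]\phi
-F_0(1-F_0)\int_0^Mq(\cdot,u)\{\phi(\cdot)-\phi(u)\}\,du+O(\|\phi\|^2).
\]
The expression in square brackets equals $-w$, so this is
$-L\phi+O(\|\phi\|^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
By the Cauchy--Schwarz inequality, the system \eqref{eq:alpha} has a positive
determinant on $[0,1]$. So $\alpha_0,\alpha_1$ are continuously differentiable.
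Also $\alpha_0(1)=1$ and $\alpha_1(1)=0$, so the three pieces defining $k_t$
join continuously. Let $m\in\{1,2\}$ be the number of arguments of $p$, and for
$z\in[0,M]^m$ let $k_z$ be the product of the $m$ corresponding kernels. It
vanishes outside the cube with center $z$ and side $2b$, and
\begin{equation}\label{eq:k}
\|k_z\|\le Cb^{-m},\qquad \|k_z-k_{z'}\|\le Cb^{-m-1}|z-z'|.
\end{equation}
With integrals over $[0,M]^m$, we have $\E e(z)=\int k_zp-p(z)$. By
\eqref{eq:alpha}, this is unchanged if an affine function is subtracted from
$p$.

(i) Subtracting the tangent at $z$ leaves a function $p_z$ with
$|p_z(x)|\le C|x-z|^2$. Hence $\E e(z)=\int k_zp_z=O(b^2)$. At a fixed interior
point the uncorrected kernel is eventually used, and the limit follows from the
second-order Taylor expansion at $z$ and the symmetry of $K$.

(ii) For $|z-z'|\le b$, the bounds \eqref{eq:k} give
\[
\E e(z')-\E e(z)=\int(k_{z'}-k_z)p_z-p_z(z')=O(b|z-z'|).
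\]
For $|z-z'|>b$ the same bound follows from (i). Thus the variables
\begin{equation}\label{eq:two}
e(z)\qquad\text{and}\qquad b\,\{e(z)-e(z')\}/|z-z'|
\end{equation}
have means $O(b^2)=o(\eta b)$. Up to a constant, each is an average of $n$
i.i.d.\ terms which, by \eqref{eq:k}, are $O(b^{-m})$ and vanish outside an
event of probability $O(b^m)$.

Bernstein's inequality states that an average of $n$ i.i.d.\ centered variables,
bounded by $B$ and with variance at most $V$, exceeds $x$ in absolute value with
probability at most $2\exp\{-nx^2/(2V+2Bx/3)\}$. Take $B=V=Cb^{-2}$ and
$x=\eta b/4$. For large $n$, each variable in \eqref{eq:two} then exceeds
$\eta b/2$ in absolute value with probability at most
\[
2\exp(-cnb^4\eta^2)=2\exp(-c\log^2n).
\]
So, with probability tending to one, this happens for none of the $O(n^8)$
points and pairs of points of a grid of mesh $n^{-2}$. By \eqref{eq:k}, moving a
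point to the nearest grid point changes $e$ by $O(b^{-3}n^{-2})=o(n^{-1})$. This
gives both inequalities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sandwich}]
Let $n$ be large, and suppose the bounds of Lemma~\ref{lem:kernel}(ii) hold for
all three components. The rest of the argument is deterministic.

Since $\bh_0\ge0$, both $\|\tilde\bh_n-\bh_0\|$ and $\|\tilde\bh_n-\bar\bh_n\|$
are at most $\eta b$. Since $K\ge0$, the components of $\tilde\bh_n-\bar\bh_n$
vanish unless an argument lies in $[0,b)\cup(M-b,M]$, a set of length $2b$.
Hence $\Phi(\tilde\bh_n-\bar\bh_n,F_0)(t)$ is $O(\eta b)$ for $t$ in this set,
and $O(\eta b^2)$ for all other $t$. We can therefore fix a constant $\lambda$
such that
\begin{equation}\label{eq:truncation}
|\Phi(\tilde\bh_n,F_0)-R_n|\le(\lambda-1)\tau_n\qquad\text{on }[0,M].
\end{equation}

Let $\rho$ be a Lipschitz function on $[0,M]^2$ that equals
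$1/\{F_0(t)-F_0(u)\}$ for $|t-u|\ge\varepsilon/2$. Writing the integral in
\eqref{eq:Phi} with the weight $\rho$, we see that
$r=R_n=\Phi(\bar\bh_n-\bh_0,F_0)$ is continuous and satisfies
\[
\|r\|\le C\eta b,\qquad |r(t)-r(s)|\le C(\eta|t-s|+n^{-1}).
\]
The same is true of $r=\tau_n$, and hence, by Lemma~\ref{lem:linear}(i), of
$\phi_\pm=L^{-1}(R_n\pm\lambda\tau_n)$. Eventually $C\eta<\inf f_0$, and then
$F_0+\phi_\pm$ decreases by at most $C/n$ over any interval. So the continuous
nondecreasing functions
\[
G_\pm(t)=\max_{0\le s\le t}\{F_0(s)+\phi_\pm(s)\}
\]
are within $C/n$ of $F_0+\phi_\pm$. By Lemma~\ref{lem:linear}(ii), they satisfy
\eqref{eq:gap}, and
\[
\Phi(\tilde\bh_n,G_\pm)
=\Phi(\tilde\bh_n,F_0)-R_n\mp\lambda\tau_n+O(\eta^2b^2+n^{-1}).
\]
The remainder is $o(\eta b^2)$, while $\tau_n\ge\eta b^2$. With
\eqref{eq:truncation}, this gives
$\Phi(\tilde\bh_n,G_+)<0<\Phi(\tilde\bh_n,G_-)$ on $[0,M]$.
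Lemma~\ref{lem:comparison} yields $G_-\le\hat F_n\le G_+$, and therefore
\[
|\hat F_n-F_0-L^{-1}R_n|\le\lambda|L^{-1}\tau_n|+C/n\qquad\text{on }(0,M).
\]
Finally, $\|\tau_n\|_1=(M+4)\eta b^2$, so $|L^{-1}\tau_n|\le C\tau_n$ by
\eqref{eq:diagonal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
With $\rho$ as above, put $J_t(x)=\int_0^Mk_u(x)\rho(t,u)\,du$. This is
uniformly bounded and tends to $\rho(t,x)$ for $0<x<M$. The function $R_n$ is
the average of $n$ independent copies of
\begin{align*}
\xi(t)={}&\{1-F_0(t)\}\Delta_{11}k_t(T_1)-F_0(t)\Delta_{13}k_t(U_1)\\
&+F_0(t)\{1-F_0(t)\}\Delta_{12}\{k_t(T_1)J_t(U_1)+k_t(U_1)J_t(T_1)\}.
\end{align*}
So $L^{-1}R_n(v)$ is the average of $n$ independent copies of $Y=L^{-1}\xi(v)$.
We have $\|\xi\|\le C/b$, and $\xi(t)=0$ unless $t$ is within $b$ of $T_1$ or
$U_1$. Hence $\|\xi\|_1\le C$, and \eqref{eq:diagonal} gives
\begin{equation}\label{eq:Y}
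|Y-\xi(v)/a(v)|\le C.
\end{equation}

By Lemma~\ref{lem:kernel}(i) and dominated convergence,
$b^{-2}\E\xi=\Phi(b^{-2}(\E\bar\bh_n-\bh_0),F_0)$ converges boundedly and
pointwise on $(0,M)$ to $a\beta_*$. Such convergence is preserved by $A$, and
hence by the geometric series for $L^{-1}$. Using Fubini's theorem, we get
\[
b^{-2}\E Y=L^{-1}(b^{-2}\E\xi)(v)\longrightarrow L^{-1}(a\beta_*)(v)=\beta(v).
\]

At most one of the four terms of $\xi(v)$ is nonzero, because the indicators
exclude each other and $U_1-T_1>2b$. Their second moments therefore add. With
$F_0,g_1,g_2$ evaluated at $v$, and using $h_0\rho^2=q$, dominated convergence
gives
\[
b\,\E\xi(v)^2\longrightarrow
\Bigl\{(1-F_0)^2F_0g_1+F_0^2(1-F_0)g_2
+F_0^2(1-F_0)^2\int_0^Mq(v,u)\,du\Bigr\}\int K^2.
\]
The limit equals $F_0(1-F_0)a(v)\int K^2=a(v)^2\sigma(v)^2$. By \eqref{eq:Y} and
$\E Y=O(b^2)$, it follows that $b\operatorname{var}Y\to\sigma(v)^2$. Finally,
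$\sqrt{b/n}\,|Y-\E Y|\le C/\sqrt{nb}\to0$, so Lindeberg's theorem gives
\[
\sqrt{nb}\,\{L^{-1}R_n(v)-\E Y\}
\stackrel{\mathcal D}{\longrightarrow}N\bigl(0,\sigma(v)^2\bigr).
\]
As $nb^5$ is bounded, $\E Y$ may be replaced by $\beta(v)b^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
The function $\gamma$ is twice continuously differentiable, and
$g_2(t)=g_1(1-t)=\int_0^t\gamma$ is positive for $t>1/4$. So the hypotheses on
$F_0$ and $g$ hold with $\varepsilon=1/4$. We have
\[
h_{02}''(t)=h_{01}''(1-t)=(1-t)\gamma'(t)-2\gamma(t),\qquad
\partial_1^2h_0(t,u)=\partial_2^2h_0(t,u)=2\gamma'(s)+s\gamma''(s),
\]
where $s=|t-u|$. Substitution in \eqref{eq:betastar} gives
\begin{align*}
a(t)\beta_1(t)&=-\mu_2\Bigl\{(1-t)\gamma(1-t)-t\gamma(t)
+t(1-t)\int_t^{1-t}\frac{\gamma'(s)}s\,ds\Bigr\},\\
a(t)\{\beta_*(t)-\beta_1(t)\}&=-\frac{\mu_2}2\,t(1-t)
\int_t^{1-t}\Bigl\{\frac{2\gamma'(s)}s+\gamma''(s)\Bigr\}\,ds.
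\end{align*}
Let $\mathcal N$ be the set of continuous $\psi$ on $[0,1]$ with
$\psi(1-t)=-\psi(t)$ and $\psi<0$ on $(0,\frac12)$. Since $a(1-t)=a(t)$, both
$\beta_1$ and $\beta_*-\beta_1$ belong to $\mathcal N$. If $\psi\in\mathcal N$,
then $A\psi$ is again antisymmetric about $\frac12$, and for $0<t<\frac12$,
\[
A\psi(t)=\frac{t(1-t)}{a(t)}\int_0^{1/2}\{q(t,u)-q(t,1-u)\}\psi(u)\,du>0.
\]
Indeed, $|t-u|<1-t-u$ for $u<\frac12$, and $\gamma(s)/s$ is nondecreasing, and
strictly increasing for $s\ge\frac14$. So the difference in braces is
nonpositive, and it is negative for $u<\frac14$. Thus $-A$ maps $\mathcal N$
into itself, and so does $A^2$. Consequently,
\[
(I-A)(\beta-\beta_1-A\beta_1)=(\beta_*-\beta_1)+A^2\beta_1\in\mathcal N,
\]
and the continuous function $\beta-\beta_1-A\beta_1$ is not identically zero.

Condition~1.2 of \cite{G14} also has two requirements on the supports of the
estimates, which our proof does not need. They hold if $\bar h_{n1}(0)>0$ and
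$\bar h_{n2}(1)>0$, and in this example that has probability tending to one. To
see this, put $\nu_j=\int_0^1y^jK(y)\,dy$. By \eqref{eq:alpha} and the
Cauchy--Schwarz inequality,
\[
b^{-2}\E\bar h_{n1}(0)\longrightarrow
\gamma(1)\,\frac{\nu_1\nu_3-\nu_2^2}{\nu_0\nu_2-\nu_1^2}>0,
\]
whereas $\operatorname{var}\bar h_{n1}(0)=O(1/n)=o(b^4)$, because
$h_{01}(t)=O(t)$. The other endpoint is symmetric.
\end{proof}

\end{document}
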